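# Conjugacy in twin building lattices

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\Lambda$ be a group with an RGD system whose torus and root groups are finite. Then $\Lambda$ is finitely generated and acts properly on a product $X_+\times X_-$ of two locally finite buildings. When the covolume is finite, $\Lambda$ is called a twin building lattice [CR]. The main examples are Kac–Moody groups over finite fields, which include finitely presented simple groups with property (T). Assume that $\Lambda$ is recursively presented, as these examples are. Then its word problem is solvable (1.2). This paper concerns its conjugacy problem.

That problem is solvable in groups acting properly and cocompactly on CAT(0) spaces [BH, III.Γ.1], and in $S$-arithmetic groups over number fields [GS]. Neither result applies here, and we know of no earlier work on the question for non-affine twin building lattices.

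An element of $\Lambda$ is elliptic or hyperbolic on each of $X_+,X_-$. We call it *doubly hyperbolic* if it is hyperbolic on both. We prove the following.

(a) *If the Weyl group is word hyperbolic, then conjugacy is decidable for doubly hyperbolic elements.*

(b) *If the root groups are $p$-groups, then conjugacy is decidable for elements of finite order prime to $p$.*

(c) *There is a twin building lattice in a product of two trees, whose root groups are $2$-groups and whose word problem is solvable, in which conjugacy is undecidable for involutions, and also for elements hyperbolic on exactly one of the trees.*

Thus the conjugacy problem for twin building lattices is unsolvable in general. By (c), the condition on the elements cannot be dropped from (a) or (b). Neither can the condition on the Weyl group in (a), see 7.5.

Statement (a) applies to Kac–Moody groups of compact hyperbolic type, including the simple ones just mentioned, and a random element is doubly hyperbolic with probability tending to $1$ (4.4). We do not solve the full conjugacy problem for Kac–Moody groups. The group in (c) is not a Kac–Moody group, and it shows that a full solution must use more than the RGD axioms.

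The main difficulty in (a) is that an orbit of $g$ may go far into the non-compact part of $\Lambda\backslash(X_+\times X_-)$, and one must know whether it can come back. In Section 2 we record this orbit as a sequence in the Weyl group and find an exact relation between consecutive steps. In Section 3 we deduce a computable depth beyond which the orbit cannot return. This gives (a) in Section 4. Section 5 proves (b) by standard methods. The group in (c) is constructed in Section 6 and studied in Section 7. Its commutation relations have the shape of those in Tits' trivalent Moufang twin trees [T2], whose existence is proved in [B1], [B2]. Related constructions with prescribed root groups are in [AR], [RR]. Coding a recursively enumerable set into relations is a classical device, see [M].

## Contents

1. Preliminaries.
2. The codistance along an orbit.
3. Absence of high peaks.
4. Doubly hyperbolic elements.
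5. Elements of order prime to $p$.
6. A lattice in a product of two trees.
7. Unsolvability.

## 1. Preliminaries

**1.1.** Let $(W,S)$ be a Coxeter system with $S$ finite and length function $\ell$. A root is a half-space of $W$; it is positive if it contains $1$. Let $\alpha_s$ be the simple root attached to $s\in S$, and let $\Phi_w$ be the set of positive roots not containing $w$. Two roots $\alpha,\beta$ are prenilpotent if $\alpha\cap\beta\ne\emptyset$ and $\alpha\cup\beta\ne W$.

An RGD system is a group $\Lambda$ generated by a subgroup $T$ and by nontrivial subgroups $U_\alpha$ normalized by $T$, with the following properties. Here $U_\pm$ is generated by the $U_\alpha$ with $\pm\alpha$ positive.

(R1) If $\alpha\ne\beta$ are prenilpotent, then $[U_\alpha,U_\beta]$ lies in the group generated by the $U_\gamma$ with $\gamma\neq\alpha,\beta$ and $\alpha\cap\beta\subset\gamma\subset\alpha\cup\beta$.

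(R2) For $s\in S$ and $1\ne u\in U_{\alpha_s}$, some element of $U_{-\alpha_s}uU_{-\alpha_s}$ conjugates every $U_\beta$ onto $U_{s\beta}$. For fixed $s$, these elements can be taken in one coset of $T$.

(R3) $U_{-\alpha_s}\not\subset U_+$ for $s\in S$.

We always assume that $T$ and the $U_\alpha$ are finite. The following facts can be found in [AB, Chapters 5 and 8]. Let $B_\pm=TU_\pm$. Then $B_+\cap B_-=T$, and $X_\pm=\Lambda/B_\pm$ is the set of chambers of a locally finite building, with base chamber $c_\pm$ and gallery distance $d$. The codistance $\delta^*:X_+\times X_-\to W$ is defined by $g^{-1}g'\in B_+\delta^*(gc_+,g'c_-)B_-$.

(a) $\Lambda$ is transitive on the pairs of codistance $w$. The stabilizer of $(c_+,wc_-)$ is the finite group $TU_w$, where $U_w=\prod_{\alpha\in\Phi_w}U_\alpha$.

(b) On an $s$-panel of $X_-$, the function $\delta^*(x,\cdot)$ takes two values $w,ws$, and it takes the longer one at exactly one chamber. The same holds on an $s$-panel of $X_+$, with values $w,sw$.

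By (b), moving $x$ by a distance $\le D$ multiplies $\delta^*(x,y)$ on the left by an element of length $\le D$. Moving $y$ multiplies it on the right in the same way. By (a), the action on $X_+\times X_-$ is proper. It has finite covolume when $\sum_w|U_w|^{-1}<\infty$ [R].

**1.2.** In Sections 1–5 we assume that $\Lambda$ is recursively presented. For Kac–Moody groups this holds by Tits' presentation [T1]. The group is fixed, so an algorithm may use finitely many constants depending on it.

The subgroups $B_\pm$ are recursively enumerable. By enumerating consequences of the relations, we can therefore find the double coset of a given element with respect to $(B_+,B_+)$, $(B_-,B_-)$ or $(B_+,B_-)$. So $d$ and $\delta^*$ are computable, and balls in $X_\pm$ can be listed.

We can also decide whether an element lies in $T=B_+\cap B_-$ and, if so, find which element of $T$ it is. Hence the word problem is solvable. Moreover:

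(a) *given $x\in X_+$ and $y\in X_-$, we can list all $k\in\Lambda$ with $kc_+=x$, $kc_-=y$.*

Indeed, there are none unless $\delta^*(x,y)=1$. In that case they form a coset of $T$, which is found by search.

**1.3.** The Davis realization of a building is the order complex of its poset of spherical residues. It is a CAT(0) complex with finitely many shapes of cells, quasi-isometric to the chamber graph [D, Chapter 18]. By [Br], every cellular isometry of such a complex is semisimple, and the set of translation lengths is discrete.

Thus there is a rational $\epsilon>0$ with the following property. An element $g$ either stabilizes a spherical residue of $X_\pm$ (it is *elliptic*), or satisfies $\lim_n d(c_\pm,g^nc_\pm)/n\ge\epsilon$ (it is *hyperbolic*). For $a\in W$ we set $\|a\|=\lim_n\ell(a^n)/n$. We choose $\epsilon$ so that also $\|a\|\ge\epsilon$ whenever $a$ has infinite order.

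## 2. The codistance along an orbit

**2.1.** In this section $W$ is arbitrary. For $w\in W$ and $D\ge0$ let
$$C_D(w)=\{a\in W;\ \ell(a)\le D,\ \ell(w^{-1}aw)\le D\}.$$
Let $\Gamma_D(w)$ be the subgroup generated by the elements of finite order in $C_D(w)$.

**Lemma 2.2.** *Let $x,x'\in X_+$ and $y,y'\in X_-$ satisfy $d(x,x')\le D$ and $d(y,y')\le D$. Set*
$$w=\delta^*(x,y),\qquad a=\delta^*(x',y)\,\delta^*(x,y)^{-1},\qquad a'=\delta^*(x',y')\,\delta^*(x,y')^{-1}.$$
*Then $a^{-1}a'\in\Gamma_{2D}(w)$.*

Take a gallery $y=y_0,\dots,y_m=y'$ with $m\le D$. Let $v_j=\delta^*(x,y_j)$ and $e_j=\delta^*(x',y_j)v_j^{-1}$. Then $\ell(e_j)\le D$, and $v_j=wb_j$ with $\ell(b_j)\le j$.

Suppose that $y_j,y_{j+1}$ are $s$-adjacent. In passing from $j$ to $j+1$, each of $\delta^*(x,y_j)$, $\delta^*(x',y_j)$ is multiplied on the right by $1$ or $s$. Hence $r_j=e_j^{-1}e_{j+1}$ is $1$ or $v_jsv_j^{-1}$. We have $\ell(r_j)\le2D$. In the second case, $w^{-1}r_jw=b_jsb_j^{-1}$ has length $\le 2j+1\le 2D$. So $r_j\in\Gamma_{2D}(w)$ in both cases. Since $a^{-1}a'=r_0r_1\cdots r_{m-1}$, the result follows.

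**2.3.** Let $g\in\Lambda$ satisfy $d(c_\pm,gc_\pm)\le D$. For $n\in\mathbf Z$ set
$$w_n=\delta^*(c_+,g^nc_-),\qquad a_n=w_{n+1}w_n^{-1}.$$
Then $w_0=1$ and $\delta^*(g^ic_+,g^jc_-)=w_{j-i}$. Thus $w_{n+1}$ is obtained from $w_n$ in two ways: by moving $c_+$ to $g^{-1}c_+$, or by moving $g^nc_-$ to $g^{n+1}c_-$. It follows that $a_n$ and $w_n^{-1}w_{n+1}$ have length $\le D$. Since
$$w_n^{-1}a_nw_n=w_n^{-1}w_{n+1}=w_{n+1}^{-1}a_nw_{n+1},$$
we obtain
$$a_{n-1},\,a_n\in C_D(w_n).\tag{a}$$

Now apply Lemma 2.2 with $x=c_+$, $x'=g^{-1}c_+$, $y=g^nc_-$, $y'=g^{n-1}c_-$. Then $a=a_n$ and $a'=a_{n-1}$, so that
$$a_{n-1}^{-1}a_n\in\Gamma_{2D}(w_n).\tag{b}$$

## 3. Absence of high peaks

**3.1.** In Sections 3 and 4 we assume that $W$ is word hyperbolic. Fix a torsion-free normal subgroup $W_0$ of finite index $\nu$. Every finite subgroup of $W$ has order $\le\nu$.

Let $a\in W$ have infinite order, and let $m\neq0$ be a multiple of $\nu$. The centralizer $Z(a^m)$ contains $\langle a^m\rangle$ with finite index [BH, III.Γ.3.10]. Hence its elements of finite order form a finite normal subgroup with infinite cyclic quotient. It follows that $Z(a^m)\cap W_0$ is cyclic and central in $Z(a^m)$; it contains $a^\nu$. We conclude:

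(a) *The elements commuting with some nonzero power of $a$ form the group $E(a)=Z(a^\nu)$. There is a homomorphism $\tau:E(a)\to\mathbf Q$ with finite kernel such that $\tau(a)=1$ and $\|e\|=|\tau(e)|\,\|a\|$ for $e\in E(a)$.*

The next lemma is a usual pigeonhole argument for hyperbolic groups.

**Lemma 3.2.** *There is a computable function $\rho$ with the following properties.*

(a) *If $\ell(w)\ge\rho(D)$, then some element of infinite order commutes with all of $C_D(w)$, and $\Gamma_D(w)$ is finite.*

(b) *If $a\in C_D(w)$, then $w=eu$ with $e\in Z(a)$ and $\ell(u)\le\rho(D)$.*

Let $a\in C_D(w)$. A geodesic from $1$ to $w$ and its translate by $a$ have their corresponding endpoints at distance $\le D$. Since quadrilaterals are thin, we can compute $D^+\ge D$ such that $\ell(v^{-1}av)\le D^+$ for every prefix $v$ of a reduced word for $w$. Let $\beta$ be the number of elements of length $\le D^+$, and set $\rho(D)=\nu\beta^\beta$.

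For (a), note that each prefix $v$ defines a map $a\mapsto v^{-1}av$ on $C_D(w)$, and there are at most $\beta^\beta$ such maps. So more than $\nu$ prefixes define the same map. The centralizer of $C_D(w)$ therefore has more than $\nu$ elements, and contains some $z\in W_0\setminus\{1\}$. The group $\Gamma_D(w)$ is generated by elements of finite order in $E(z)$, so it is finite by 3.1(a).

For (b), take $u$ of minimal length with $u^{-1}au=w^{-1}aw$. Then $a\in C_D(u)$. If $\ell(u)\ge\beta$, two prefixes of a reduced word for $u$ conjugate $a$ to the same element, and $u$ can be shortened. Hence $\ell(u)<\beta$, and we take $e=wu^{-1}$.

**Proposition 3.3.** *There is a computable function $R(D,M)\ge M$ with the following property. In the situation of 2.3, if $i<m<j$ and $\ell(w_i),\ell(w_j)\le M$, then $\ell(w_m)\le R(D,M)$.*

Let $w=w_m$ and $a=a_m$. We bound $\ell(w)$ in each of two cases.

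*Case 1: $a$ has finite order.* Set $D_0=2D$ and $D_{k+1}=(2\nu+1)D_k$. We may assume that $\ell(w)\ge\rho(D_\nu)$. The groups $\Gamma_{D_k}(w)$, $0\le k\le\nu$, then form an increasing chain of finite groups of order $\le\nu$. So for some $k<\nu$ we have
$$F:=\Gamma_{D_k}(w)=\Gamma_{D_{k+1}}(w).$$
Every $\phi\in F$ is a product of at most $\nu$ elements of $C_{D_k}(w)$, hence $\phi\in C_{\nu D_k}(w)$.

Let $b\in C_{2D}(\phi w)$. Then $w^{-1}bw$ is the conjugate of $(\phi w)^{-1}b(\phi w)$ by $w^{-1}\phi w$. Its length is therefore at most $2D+2\nu D_k\le D_{k+1}$. Thus $C_{2D}(\phi w)\subset C_{D_{k+1}}(w)$, and
$$\Gamma_{2D}(\phi w)\subset F\quad\text{for all }\phi\in F.$$

We have $a_m\in F$ by 2.3(a). If $w_n\in Fw$ and $a_n\in F$, then $w_{n+1}\in Fw$, and 2.3(b) gives $a_{n+1}\in a_n\Gamma_{2D}(w_{n+1})\subset F$. By induction, $w_j\in Fw$. Hence $\ell(w)\le M+\nu D_k\le M+D_\nu$.

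*Case 2: $a$ has infinite order.* Let $E=E(a)$ and let $\tau$ be as in 3.1(a). By 2.3(a) and 3.2(b), we have $w\in Eu$ for some $u$ with $\ell(u)\le\rho(D)$. Set
$$D'=(\nu+2)D+2\rho(D),\qquad M'=\max(M,\rho(D')).$$
We claim:

(a) *if $v\in Eu$ and $\ell(v)>M'$, then $C_{2D}(v)\subset E$.*

Since $a^\nu$ is central in $E$, we have $v^{-1}a^\nu v=u^{-1}a^\nu u$, so $a^\nu\in C_{D'}(v)$. By 3.2(a), some $z$ of infinite order commutes with $C_{D'}(v)$. In particular $z\in Z(a^\nu)$, so $z$ and $a$ have a common nonzero power. Hence $C_{2D}(v)\subset C_{D'}(v)\subset E$, as claimed.

We may assume that $\ell(w)>M'$. Let $i'<m<j'$ be the indices nearest to $m$ with $\ell(w_{i'}),\ell(w_{j'})\le M'$. Suppose that $i'<n<j'$ and $w_n\in Eu$. By (a) and 2.3(a), we have $a_{n-1},a_n\in E$, and hence $w_{n\pm1}\in Eu$. By (a), the group $\Gamma_{2D}(w_n)$ is generated by elements of finite order in $E$, so $\tau$ vanishes on it. Then 2.3(b) gives $\tau(a_{n-1})=\tau(a_n)$.

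Starting at $n=m$ and moving in both directions, we find that $\tau(a_n)=1$ for $i'\le n<j'$. So the element $e=w_{j'}w_{i'}^{-1}=a_{j'-1}\cdots a_{i'}$ satisfies $\tau(e)=j'-i'$. Therefore
$$(j'-i')\epsilon\le\|e\|\le\ell(e)\le2M'.$$
It follows that $\ell(w)\le M'+D(m-i')\le M'+2DM'/\epsilon$.

We take for $R(D,M)$ an integer exceeding all the bounds that occur in the two cases.

## 4. Doubly hyperbolic elements

**4.1.** Since $W$ is word hyperbolic, the chamber graphs $X_\pm$ are Gromov hyperbolic [D, Chapter 18]. Let $X$ be one of them, with base chamber $c$ and hyperbolicity constant $\delta_0$. An element $g$ is elliptic on $X$ if and only if $g^nc=c$ for some $n>0$. It is hyperbolic if and only if $d(c,g^{2n}c)>d(c,g^nc)+2\delta_0$ for some $n>0$ [CDP, Chapter 9]. So we can decide which case holds.

There is a computable function $\kappa$ such that:

(a) *if $g$ is hyperbolic on $X$, and $d(c,gc)\le D$, $d(x,gx)\le D$, then $d(x,g^mc)\le\kappa(D)$ for some $m\in\mathbf Z$.*

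Indeed, $\epsilon|n|\le d(x,g^nx)\le D|n|$, and the same holds for $c$. The two orbits are thus quasi-geodesics with known constants, at finite Hausdorff distance from each other. By the stability of quasi-geodesics [BH, III.H.1.7], that distance has a computable bound.

**Theorem 4.2.** *Assume that $W$ is word hyperbolic. There is an algorithm which, given $g,h\in\Lambda$ with $g$ doubly hyperbolic, decides whether $g$ and $h$ are conjugate.*

Compute $D$ such that $g$ and $h$ move each of $c_+,c_-$ by at most $D$. Let $\kappa=\kappa(D)$, and let $w_n$ be attached to $g$ as in 2.3. For $n\in\mathbf Z$ set
$$K_n=\{k\in\Lambda;\ d(kc_+,c_+)\le\kappa,\ d(kc_-,g^nc_-)\le\kappa\}.$$
This set is finite, and we can list it by 1.2(a). Since $\delta^*(kc_+,kc_-)=1$, it is empty unless $\ell(w_n)\le2\kappa$.

Suppose that $k^{-1}gk=h$. Then $g$ moves each of $kc_+,kc_-$ by at most $D$. Applying 4.1(a) in both buildings, we get:

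(a) *$g^mk\in K_n$ for some $m,n\in\mathbf Z$.*

The element $g^mk$ also conjugates $g$ to $h$. It remains to bound $n$.

Call $n$ a *period* if some $z\in\Lambda$ commuting with $g$ satisfies $zc_+=c_+$ and $zc_-=g^nc_-$. This is decidable by 1.2(a). The periods form a subgroup of $\mathbf Z$. For $z$ as above we have $zK_m=K_{m+n}$, and left multiplication by $z$ preserves the set of elements conjugating $g$ to $h$. We show:

(b) *if $\ell(w_n)$ is bounded on an infinite set of integers $n$, then there is a nonzero period.*

Choose $k_n$ with $k_n(c_+,w_nc_-)=(c_+,g^nc_-)$. The element $k_n^{-1}gk_n$ moves each of $c_+,w_nc_-$ by at most $D$. By properness, the pair $(w_n,k_n^{-1}gk_n)$ takes finitely many values on our infinite set. Suppose that it takes the same value at $n$ and $m\ne n$. Then $k_nk_m^{-1}$ commutes with $g$, fixes $c_+$, and maps $g^mc_-$ to $g^nc_-$. So $n-m$ is a period, which proves (b).

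Let $R=R(D,2\kappa)$. For $N=1,2,\dots$ we test the following two conditions:

(i) $N$ is a period;

(ii) there exist $-N\le m'<0<m\le N$ with $\ell(w_{m'})>R$ and $\ell(w_m)>R$.

By (b), one of them eventually holds. In case (i), if some $K_n$ contains a conjugating element, then so does some $K_n$ with $0\le n<N$. In case (ii), Proposition 3.3 and the equality $w_0=1$ show that $\ell(w_n)>2\kappa$ for $|n|>N$. So $K_n$ is empty for such $n$.

In either case, $g$ and $h$ are conjugate if and only if the finite set $\bigcup_{|n|\le N}K_n$ contains an element conjugating $g$ to $h$. This is checked using the solution of the word problem.

**Corollary 4.3.** *The centralizer of a doubly hyperbolic element is virtually $\mathbf Z$ or virtually $\mathbf Z^2$, and we can decide which.*

Take $h=g$ in the proof above. In case (ii), the centralizer is a finite union of cosets of $\langle g\rangle$. In case (i), it is a finite union of cosets of $\langle g,z\rangle$, where $z$ realizes the period $N$. This $z$ is elliptic on $X_+$ and hyperbolic on $X_-$, so $\langle g,z\rangle\cong\mathbf Z^2$.

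**4.4.** Assume in addition that $W$ is not virtually cyclic. Then the actions of $\Lambda$ on $X_+$ and $X_-$ are non-elementary. Consider the simple random walk on $\Lambda$ for a finite symmetric generating set. By [MT, Theorem 1.4], its $n$-th position is doubly hyperbolic with probability tending to $1$.

This applies, for example, when $W$ is a cocompact hyperbolic triangle group with labels in $\{2,3,4,6\}$. For large $q$, the corresponding simply connected Kac–Moody groups over $\mathbf F_q$, taken modulo their centres, are finitely presented simple groups with property (T) [CR].

## 5. Elements of order prime to $p$

**5.1.** In this section $W$ is arbitrary and the root groups are $p$-groups. A $p'$-element is an element of finite order prime to $p$.

For $J\subset S$ spherical, let $P_J$ be the stabilizer of the $J$-residue of $c_+$. It retracts onto the finite Levi subgroup $L_J$, generated by $T$ and the $U_{\pm\alpha_s}$ with $s\in J$. We use the Levi decomposition of [CM, Proposition 3.6], in the following form. If $Q$ is a spherical residue of $X_-$ containing some $wc_-$, then the stabilizer of $Q$ in $P_J$ is the semidirect product of a subgroup of $L_J$ and a normal finite $p$-subgroup.

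**Proposition 5.2.** *There is an algorithm which decides whether two given $p'$-elements of $\Lambda$ are conjugate.*

Let $g\in P_J$ be a $p'$-element. It stabilizes a spherical residue of $X_-$. After conjugation by $B_+$, this residue contains some $wc_-$. By 5.1 and the Schur–Zassenhaus theorem:

(a) *$g$ is conjugate under $P_J$ to an element of $L_J$.*

Consider the finite set of pairs $(J,l)$, with $J$ spherical and $l\in L_J$ a $p'$-element. Give it the equivalence relation generated by conjugation in each $L_J$ and by $(J,l)\sim(J',l)$ for $J\subset J'$. Equivalent pairs have second components that are conjugate in $\Lambda$.

Now let $g\in\Lambda$ be any $p'$-element, and let $Q\subset X_+$ be a $g$-stable spherical residue of type $J$. Choose $k$ with $kc_+\in Q$. Attach to $Q$ the class of $(J,l)$, where $l$ is the image of $k^{-1}gk$ in $L_J$. This class does not depend on $k$.

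By (a), we can choose $k$ so that $k^{-1}gk\in L_J$. Hence every spherical residue containing $Q$ gives the same class. The $g$-stable spherical residues form a connected poset, because its order complex is the fixed set of $g$ in a CAT(0) space. So the class depends only on $g$, and it is a complete invariant of conjugacy. We compute it by searching for a conjugate of $g$ that lies in some $L_J$.

## 6. A lattice in a product of two trees

**6.1.** Let $S=\{s,t,r\}$, and let $W$ be the free product of three groups of order $2$ generated by these elements. Its Cayley graph is a tree with edges labelled by $S$. A root is one of the two halves determined by an edge, and its *type* is the label of that edge. The group $W$ acts simply transitively on the roots of each type.

Two roots are prenilpotent exactly when they are nested. If $\alpha\subsetneq\beta$, the roots between them form a chain
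$$\alpha=\gamma_0\subsetneq\gamma_1\subsetneq\dots\subsetneq\gamma_m=\beta.$$

Fix a computable function $f$ on the positive integers such that $1\le f(n)\le n$ and the image of $f$ is not recursive. To obtain one, enumerate a non-recursive recursively enumerable set containing $1$, and slow down the enumeration by repeating $1$.

We say that $\alpha\subsetneq\beta$ are *linked* if $m=2n$ and the types along the chain are $s,t,s,\dots,t,s$. In that case we set $\gamma(\alpha,\beta)=\gamma_{2f(n)-1}$. This is a root of type $t$ strictly between $\alpha$ and $\beta$. These definitions are $W$-equivariant.

Let $q_s=q_t=2$ and $q_r=4$. For a root $\alpha$ of type $\sigma$, set $q_\alpha=q_\sigma$. We consider symbols $u_\alpha$ and the relations
$$u_\alpha^{q_\alpha}=1,\qquad [u_\alpha,u_\beta]=\begin{cases}u_{\gamma(\alpha,\beta)}&\text{if }\alpha\subsetneq\beta\text{ are linked},\\ 1&\text{if }\alpha\subsetneq\beta\text{ are not linked}.\end{cases}\tag{a}$$

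**6.2.** For $w\in W$, the set $\Phi_w$ is a chain. Let $G_w$ be the group defined by the generators $u_\alpha$, $\alpha\in\Phi_w$, and the relations 6.1(a).

The generators of type $r$ span a direct factor which is a power of $\mathbf Z/4$. The other factor is a central extension of the $\mathbf F_2$-vector space based on the roots of type $s$ by the one based on the roots of type $t$. Its cocycle is the bilinear map sending a linked pair $\alpha\subsetneq\beta$ to $\gamma(\alpha,\beta)$, and all other pairs of basis vectors to $0$. Thus:

(a) *every element of $G_w$ is uniquely a product of powers of the $u_\alpha$, taken in the order of the chain, with exponents modulo $q_\alpha$.*

Let $U$ be the group defined by the generators $u_\alpha$, with $\alpha$ positive, and the relations 6.1(a). It is the tree product of the $G_w$ along the inclusions $G_w\subset G_{w\sigma}$, where $\ell(w\sigma)>\ell(w)$. So each $G_w$ embeds in $U$ [Se].

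We have $U=A_s*A_t*A_r$, where $A_\sigma$ is generated by the $u_\alpha$ whose edge lies in the branch at $1$ beginning with $\sigma$. Let $H_\sigma=\langle u_{\alpha_\sigma}\rangle$. Let $A'_\sigma$ be the group defined by the remaining generators of $A_\sigma$ and the relations among them.

For $w$ beginning with $\sigma$, the group $G_w$ is the semidirect product of $H_\sigma$ and the normal subgroup spanned by its other generators. Passing to the tree product gives $A_\sigma=H_\sigma\ltimes A'_\sigma$. Moreover, $u_\alpha\mapsto u_{\sigma\alpha}$ is an isomorphism from $A'_\sigma$ onto the free product of the two groups $A_{\sigma'}$ with $\sigma'\ne\sigma$.

**6.3.** Let $L_\sigma$ be the group of affine transformations of the field with $q_\sigma+1$ elements. It is sharply $2$-transitive. Identify $H_\sigma$ with the stabilizer of $0$, and $\sigma$ with the map $x\mapsto1-x$. Set
$$P_\sigma=A_\sigma*_{H_\sigma}L_\sigma.$$

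The kernel of the natural map $P_\sigma\to L_\sigma$ is the free product of the conjugates of $A'_\sigma$, indexed by $L_\sigma/H_\sigma$. The group $H_\sigma$ fixes one index and permutes the others simply transitively. So the inverse image of $H_\sigma$ in $P_\sigma$ is $A_\sigma*\sigma A'_\sigma\sigma$. By 6.2, we can identify it with $U$. Then $P_\sigma$ is generated by $U$ and $\sigma$, with the following defining relations:

(a) *the relations of $U$, the relations of $L_\sigma$, and $\sigma u_\alpha\sigma=u_{\sigma\alpha}$ for all positive $\alpha\ne\alpha_\sigma$.*

Let $\Lambda$ be the amalgam of $P_s,P_t,P_r$ over $U$. It is recursively presented and receives a homomorphism from $W$.

For any root $\alpha=w\alpha_\sigma$, set $u_\alpha=wu_{\alpha_\sigma}w^{-1}$ and $U_\alpha=\langle u_\alpha\rangle$. When $\alpha$ is positive, this agrees with the earlier $u_\alpha$, by (a) and induction on $\ell(w)$.

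**Lemma 6.4.** *The group $\Lambda$, with the subgroups $U_\alpha$ and $T=1$, is an RGD system with $U_+=U$ and $U_w=G_w$. It is a lattice in a product of two locally finite trees, and its word problem is solvable.*

Every nested pair of roots is a $W$-translate of a pair of positive roots. So 6.1(a) holds for all roots, which gives (R1).

Let $H'=U_{-\alpha_\sigma}=\sigma H_\sigma\sigma$. By sharp $2$-transitivity, $H_\sigma\cap H'=1$ and $L_\sigma=H'\sqcup H'\sigma H'$. Hence $\sigma\in H'uH'$ for every $u\in H_\sigma\setminus\{1\}$. This gives (R2), and shows that the root groups generate $\Lambda$. The image of $H'$ in $L_\sigma$ is not contained in $H_\sigma$, which gives (R3).

Since all spherical subsets of $S$ have at most one element, the Davis realizations of $X_\pm$ are trees. The series $\sum_w|U_w|^{-1}$ is the weighted growth series of a free product. It converges because $\sum_\sigma(q_\sigma+1)^{-1}=13/15<1$. The last assertion follows from 1.2.

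## 7. Unsolvability

**7.1.** We keep the notation of Section 6. Let $\xi_0\subsetneq\xi_1\subsetneq\cdots$ be the positive roots whose edges form the ray $1,s,st,sts,\dots$, and write $u_i=u_{\xi_i}$. For $m\ge1$, consider the involution
$$g_m=u_0u_{2m-1}.$$
By 6.1(a),
$$u_{2n}u_0u_{2n}^{-1}=g_{f(n)}.\tag{a}$$

**Lemma 7.2.** *If $g_m$ is conjugate to $u_0$ in $\Lambda$, then $m$ lies in the image of $f$.*

For a root $\alpha$ of type $s$, let $\Psi_\alpha$ be the set of all roots of the form $\gamma(\alpha,\beta)$ or $\gamma(\beta,\alpha)$. Call an element of $U_w$ *special* if it equals
$$u_\alpha\prod_{\gamma\in\Psi}u_\gamma$$
for some $\alpha\in\Phi_w$ of type $s$ and some $\Psi\subset\Psi_\alpha\cap\Phi_w$.

The $u_\gamma$ of type $t$ are central in $U_w$, so this property is invariant under conjugation in $U_w$. By 6.2(a), an element is special if and only if its image is special, under either of the maps

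(i) the inclusion $U_w\to U_{w\sigma}$, when $\ell(w\sigma)>\ell(w)$;

(ii) conjugation by $\sigma$, from $U_w$ to $U_{\sigma w}$, when $\ell(\sigma w)>\ell(w)$.

Let $g\in\Lambda$ fix a pair $(x,y)\in X_+\times X_-$. Write $(x,y)=k(c_+,wc_-)$, where $k$ is unique modulo $U_w$. We say that $g$ is special at $(x,y)$ if $k^{-1}gk\in U_w$ is special. We claim that this does not depend on the pair fixed by $g$.

If $g$ fixes two chambers of a building, it fixes every minimal gallery between them. So it is enough to move one of $x,y$ inside a $\sigma$-panel. Suppose that $y$ is moved to $y'$. The chamber of the panel with the longer codistance from $x$ is unique by 1.1(b), so it is fixed by $g$. We may therefore assume that $\delta^*(x,y')=w\sigma$ is longer than $w$. By the same uniqueness, $(x,y')=k(c_+,w\sigma c_-)$, and (i) applies.

If instead $x$ is moved to $x'$, we may assume in the same way that $\delta^*(x',y)=\sigma w$ is longer than $w$. Then $(x',y)=k\sigma(c_+,\sigma wc_-)$, and (ii) applies. This proves the claim.

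The element $u_0$ is special at $(c_+,sc_-)$. So if $g_m$ is conjugate to $u_0$, then $g_m$ is special in $U_{(st)^m}$. By 6.2(a), this forces $\xi_{2m-1}\in\Psi_{\xi_0}$. The roots $\gamma(\beta,\xi_0)$ are contained in $\xi_0$, and the roots $\gamma(\xi_0,\beta)$ are the $\xi_{2f(n)-1}$. Hence $m=f(n)$ for some $n$.

**7.3.** Let $\zeta=u_{-\alpha_t}u_{-\alpha_r}$. It fixes $c_-$. We have $u_{-\alpha_\sigma}\in B_+\sigma B_+$. So $\zeta$ is hyperbolic on $X_+$, and its axis is a gallery of type $\cdots trtr\cdots$ through $c_+$.

The roots $-\alpha_t$ and $-\alpha_r$ are contained in every $\xi_i$ and are not linked with it. Hence $\zeta$ commutes with every $u_i$. The elements $\zeta u_0$ and $\zeta g_m$ therefore have square $\zeta^2$. They are hyperbolic on $X_+$ and elliptic on $X_-$. We show:

(a) *if $\zeta g_m$ is conjugate to $\zeta u_0$ in $\Lambda$, then $g_m$ is conjugate to $u_0$ in $A_s$.*

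A conjugating element commutes with $\zeta^2$, so it preserves the axis of $\zeta$ in the tree $X_+$. It thus stabilizes the $\{t,r\}$-residue of $c_+$, and lies in $P=P_t*_UP_r$.

Let $\Omega$ be the $\{t,r\}$-residue of $c_-$. We define a homomorphism
$$\pi:P\to A_s^{\Omega}\rtimes\operatorname{Sym}(\Omega).$$
Call a positive root *horizontal* if its edge joins two elements of $\langle t,r\rangle$. Every other positive root is uniquely of the form $v\beta$, with $v\in\langle t,r\rangle$ and $u_\beta$ a generator of $A_s$. We send $t$, $r$, and the $u_\alpha$ with $\alpha$ horizontal, to the permutations that they induce on $\Omega$. We send $u_{v\beta}$ to the element of $A_s^\Omega$ equal to $u_\beta$ at $vc_-$ and to $1$ elsewhere.

We check the relations 6.3(a). Those involving only $t$, $r$ and horizontal roots hold because they hold in $\Lambda$. The relations $\sigma u_{v\beta}\sigma=u_{\sigma v\beta}$ hold by construction. Two roots $v\beta,v'\beta'$ can be nested only if $v=v'$, and then their relation is a relation of $A_s$. Finally, suppose that a horizontal root $\alpha$ and a root $v\beta$ are nested. They are not linked, and $\alpha\in\Phi_v$. So $u_\alpha$ fixes $vc_-$, and its image commutes with that of $u_{v\beta}$, as required.

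The elements $\pi(\zeta u_0)$ and $\pi(\zeta g_m)$ have the same underlying permutation, which fixes $c_-$. Their coordinates at $c_-$ are $u_0$ and $g_m$ respectively, and all their other coordinates are trivial. In a wreath product, the set of conjugacy classes of the coordinates at the fixed points of the underlying permutation is invariant under conjugation. Since $g_m\ne1$, we obtain (a).

**Theorem 7.4.** *The group $\Lambda$ of Section 6 is a twin building lattice with word hyperbolic Weyl group and solvable word problem. The sets*
$$\{m;\ g_m\text{ is conjugate to }u_0\},\qquad\{m;\ \zeta g_m\text{ is conjugate to }\zeta u_0\}$$
*are not recursive. In particular, the conjugacy problem in $\Lambda$ is unsolvable.*

The first assertion is Lemma 6.4, together with the fact that $W$ is virtually free. Both sets contain the image of $f$, by 7.1(a) and because $u_{2n}$ commutes with $\zeta$. Both are contained in the image of $f$, by 7.2 and 7.3(a).

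**7.5.** The group $\Lambda\times\Lambda$ is a twin building lattice with Weyl group $W\times W$. Its elements $(st,g_m)$ are doubly hyperbolic, and $(st,g_m)$ is conjugate to $(st,u_0)$ exactly when $m$ is in the image of $f$. So Theorem 4.2 becomes false if the hypothesis on the Weyl group is removed.
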